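# A short proof of Borisov's resolvent estimates for locally periodic elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov proved $O(\varepsilon)$ approximations, in the $L^2\to L^2$ and $L^2\to H^1$ operator norms, for the generalized resolvent of a self-adjoint elliptic system with lower-order terms and coefficients depending on $x$ and $x/\varepsilon$. We give a short proof of the full theorem. The main part of the residual of the classical first approximation is bounded in $L^2$, and its average over a period is $O(\varepsilon)$ in $H^{-1}$. These two facts already make it $O(\varepsilon)$ in $H^{-1}$. The same estimate gives uniform invertibility by duality. The proof uses no flux corrector, no smoothing of the corrector and no spectral theory.

## 1. The theorem

Fix a lattice in $\mathbb R^d$ with cell $\square$, and fix $\beta\in(0,1)$. Functions $\Phi(x,\xi)$ are always periodic in $\xi$, and we write

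$$\Phi_\varepsilon(x)=\Phi(x,x/\varepsilon),\qquad \langle\Phi\rangle(x)=\frac1{|\square|}\int_\square\Phi(x,\xi)\,d\xi .$$

Let $C^\gamma$ be the Hölder space of periodic functions of $\xi$. Let $\mathrm{Lip}(C^\gamma)$ consist of those $\Phi$ for which $x\mapsto\Phi(x,\cdot)$ is a bounded Lipschitz map from $\mathbb R^d$ to $C^\gamma$. The norm of $H^s=H^s(\mathbb R^d)$ is $\|\cdot\|_s$. Both the $L^2$ product and the pairing of $H^{-1}$ with $H^1$ are written $(\cdot,\cdot)$. Positive constants $c,C$ do not depend on $\varepsilon\in(0,1]$.

**Hypotheses.** All matrices are complex.

* $B(\zeta)=\sum_{j=1}^dB_j\zeta_j$, with constant $m\times n$ matrices $B_j$, has rank $n$ for $\zeta\in\mathbb R^d\setminus\{0\}$. Thus $|B(\zeta)\eta|\ge c|\zeta||\eta|$ for $\eta\in\mathbb C^n$.
* The $m\times m$ matrix $A$ and the $n\times n$ matrices $a_j,V,G$ belong to $\mathrm{Lip}(C^\beta)$. The $n\times n$ matrices $b_j=b_j(x)$ belong to $W^2_\infty(\mathbb R^d)$.
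* $A,V,G$ are Hermitian, $A\ge c_1>0$, and $0<\mathfrak g_1\le G\le\mathfrak g_2$.

Put $B(\partial)^*=-\sum_jB_j^*\partial_j$. The operator under study is

$$\mathcal H_\varepsilon u=B(\partial)^*A_\varepsilon B(\partial)u+\sum_j\big(a_{j,\varepsilon}\partial_j(b_ju)-b_j^*\partial_j(a_{j,\varepsilon}^*u)\big)+V_\varepsilon u .$$

Let $\Lambda_0$ (of size $n\times n$) and $\Lambda_1$ (of size $n\times m$) be the periodic weak solutions, with $\langle\Lambda_i\rangle=0$, of

$$B(\partial_\xi)^*AX_0=\sum_jb_j^*\,\partial_{\xi_j}a_j^*,\qquad B(\partial_\xi)^*A(I+X_1)=0,\qquad X_i:=B(\partial_\xi)\Lambda_i .\tag{1}$$

Set $A_2=\langle A(I+X_1)\rangle$ and $G_0=\langle G\rangle$. The corrector is $\mathcal L_\varepsilon=\Lambda_{1,\varepsilon}B(\partial)+\Lambda_{0,\varepsilon}$, and the homogenized operator is

$$\begin{aligned}\mathcal H_0u={}&B(\partial)^*A_2B(\partial)u+B(\partial)^*\big(\langle AX_0\rangle u\big)+\langle X_0^*A\rangle B(\partial)u\\&+\sum_j\big(\langle a_j\rangle\partial_j(b_ju)-b_j^*\partial_j(\langle a_j\rangle^*u)\big)+\langle V-X_0^*AX_0\rangle u .\end{aligned}\tag{2}$$

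Both $\mathcal H_\varepsilon$ and $\mathcal H_0$ map $H^1$ to $H^{-1}$. As operators in $L^2$, they are defined on those $u\in H^1$ whose image lies in $L^2$. Let $\mathfrak h_0$ be the lower bound of $\mathcal H_0$, and put $\mu_0=\min\{\mathfrak h_0/\mathfrak g_1,\mathfrak h_0/\mathfrak g_2\}$. Call $\lambda\in\mathbb C$ *regular* if $\mathcal H_0-\lambda G_0:H^2\to L^2$ is an isomorphism.

**Theorem.** *Every $\lambda\in\mathbb C\setminus[\mu_0,\infty)$ is regular. If $\lambda$ is regular, then for all sufficiently small $\varepsilon$ the operator $\mathcal H_\varepsilon-\lambda G_\varepsilon$ is invertible, and*

$$\big\|(\mathcal H_\varepsilon-\lambda G_\varepsilon)^{-1}-(\mathcal H_0-\lambda G_0)^{-1}\big\|_{L^2\to L^2}\le C\varepsilon,\tag{3}$$

$$\big\|(\mathcal H_\varepsilon-\lambda G_\varepsilon)^{-1}-(I+\varepsilon\mathcal L_\varepsilon)(\mathcal H_0-\lambda G_0)^{-1}\big\|_{L^2\to H^1}\le C\varepsilon.\tag{4}$$

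This contains the main theorem of Borisov [3, Theorem 1.1]. That theorem concerns $\lambda\notin[\mu_0,\infty)$ and assumes in addition that

$$A,\ a_j\in W^1_\infty(\mathbb R^d;C^{1+\beta})\cap W^2_\infty(\mathbb R^d;C^\beta).\tag{5}$$

Under (5), both operators have domain $H^2$, as in [3]; see Lemma 3(b).

## 2. Earlier proofs and what is new

For periodic coefficients, estimates of this type were first proved by Birman and Suslina [2], using Floquet–Bloch theory. Other methods are due to Griso [6], Zhikov [14], and Zhikov and Pastukhova [15]. Suslina [13] treated periodic systems with lower-order terms and a weight.

For locally periodic operators without lower-order terms, see Pastukhova and Tikhomirov [8] and Pastukhova [7] in the scalar case, and Senik [10, 11] for systems. These works allow coefficients that are only measurable in $\xi$, generally with a smoothed corrector. We do not reprove those results. The only proof of Borisov's complete statement that we know is his own.

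The shortest existing arguments follow one of two routes.

* **Flux correctors.** One solves additional Poisson problems on the cell, shows that they yield a skew-symmetric potential for the flux, and estimates that potential and its $x$-derivatives. This is the route of [3, 7] and of the lecture notes [1, 12]. The recent abstract theory [4] also uses an antiderivative of the residual.
* **A resolvent identity with a smoothed corrector** [10, 11]. The Steklov average is built into the approximation, and the identity is estimated by a series of lemmas on translations and averages of two-scale functions. To reach Borisov's theorem from [10], one must still add the lower-order terms and the weight, remove the smoothing, and allow $\lambda$ inside a sector.

The contribution of this paper is the proof, which makes three simplifications.

1. **We average the residual and leave the approximation unchanged.** Lemma 1 follows from a one-line identity and involves no auxiliary equation. It replaces Lemmas 3.2–3.4 of [3] and their four families of Poisson problems. The Steklov average occurs only inside that lemma, so there is no smoothing to carry along or to remove.
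2. **All coefficients form a single flux.** The residual then has two terms; see (16). In [3], the flux of $\Lambda_0$ is separated from the term $b_j^*a_j^*$ that makes it divergence-free, and repairing this costs a second $x$-derivative of $a_j$. Here (5) is not needed.
3. **Invertibility follows from the residual estimate.** In [3], one proves the theorem for nonreal $\lambda$, deduces convergence of the spectra, and then returns to real $\lambda$. Here one duality estimate treats all regular $\lambda$, including those in spectral gaps.

The tools themselves are known. The first approximation is classical. The use of Steklov averages and of inequality (6) in homogenization comes from [14, 15], and a related splitting of scales appears in [6]. Senik's argument [10] is the closest to ours, and we do not claim that avoiding potentials is new in itself. The duality step adapts Schatz's argument for finite elements [9].

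Besides basic facts on Sobolev spaces and the Lax–Milgram lemma, we quote one textbook result. It is used only for the regularity of $\Lambda_0$ and $\Lambda_1$, for which [3] also quotes Schauder theory.

**Interior Schauder estimate** [5, Chapter 5]. *Let $U\Subset U'$ be balls. Let $\phi\in H^1(U')$ weakly solve the system $\sum\partial_i(c_{ij}\partial_j\phi)=\sum\partial_ig_i$, where $c_{ij},g_i\in C^\beta(\overline{U'})$. Suppose that $\operatorname{Re}\sum\zeta_i\zeta_j\,\eta^*c_{ij}\eta\ge\nu|\zeta|^2|\eta|^2$ for $\zeta\in\mathbb R^d$ and $\eta\in\mathbb C^n$, with $\nu>0$. Then*

$$\|\phi\|_{C^{1+\beta}(\overline U)}\le C\big(\|\phi\|_{H^1(U')}+\|g\|_{C^\beta(\overline{U'})}\big),$$

*where $C$ depends on the coefficients only through $\nu$ and their $C^\beta$ norms.*

The complex case follows from the real one by separating real and imaginary parts.

## 3. The averaging lemma

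Write $\delta_hg=g(\cdot+h)-g$. Plancherel's theorem and $|e^{ih\cdot k}-1|\le|h||k|$ give

$$\|\delta_hg\|_{s-1}\le|h|\,\|g\|_s.\tag{6}$$

For $\mathbb C^n$-valued $u(x)$ and $\phi(\xi)$, and $(\mathbb C^n)^{d+1}$-valued $q=(q_0,\dots,q_d)$, put

$$\begin{aligned}Ju&=(u,\partial_1u,\dots,\partial_du),& J^*q&=q_0-\sum_{j\ge1}\partial_jq_j,\\ D\phi&=(0,\partial_{\xi_1}\phi,\dots,\partial_{\xi_d}\phi),& D^*q&=-\sum_{j\ge1}\partial_{\xi_j}q_j .\end{aligned}$$

These operators act on matrices column by column. Note that $\|Ju\|_0=\|u\|_1$ and $\|J^*q\|_{-1}\le\|q\|_0$.

Let $[\Phi]$ be the norm in $\mathrm{Lip}(C^0)$, that is, $\sup|\Phi|$ plus the Lipschitz constant of $\Phi$ in $x$. If $\Phi\in\mathrm{Lip}(C^1)$, then $\Phi_\varepsilon$ is Lipschitz. Varying its two arguments one at a time shows that $|\partial_j\Phi_\varepsilon-\varepsilon^{-1}(\partial_{\xi_j}\Phi)_\varepsilon|\le[\Phi]$ almost everywhere. The product rule therefore gives

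$$\|J(\Phi_\varepsilon w)-\varepsilon^{-1}(D\Phi)_\varepsilon w\|_0\le C[\Phi]\,\|w\|_1,\qquad w\in H^1,\tag{7}$$

and the same inequality with $J^*,D^*$ in place of $J,D$.

**Lemma 1.** *Let $F\in\mathrm{Lip}(C^0)$ be a matrix with $n(d+1)$ rows. Suppose that $\langle F\rangle=0$ and that $D^*F(x,\cdot)=0$ weakly for every $x$. Then*

$$\|J^*(F_\varepsilon w)\|_{-1}\le C\varepsilon[F]\,\|w\|_1,\qquad w\in H^1,$$

*with $C$ independent of $F$.*

*Proof.* We may assume that $F\in\mathrm{Lip}(C^1)$. Indeed, mollifying in $\xi$ preserves the hypotheses and does not increase $[F]$, and the mollified products converge to $F_\varepsilon w$ in $L^2$ by dominated convergence.

Put $q=F_\varepsilon w$, and let $Sg(x)=|\square|^{-1}\int_\square g(x+\varepsilon z)\,dz$ be the Steklov average. It commutes with derivatives, so

$$J^*q=(I-S)J^*q+J^*Sq .$$

By (6), it follows that

$$\|J^*q\|_{-1}\le C\varepsilon\|J^*q\|_0+\|Sq\|_0 .\tag{8}$$

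Since $D^*F=0$, the starred form of (7) gives $\|J^*q\|_0\le C[F]\|w\|_1$. Since $\langle F\rangle=0$,

$$Sq(x)=\frac1{|\square|}\int_\square\Big(F\big(x+\varepsilon z,\tfrac x\varepsilon+z\big)w(x+\varepsilon z)-F\big(x,\tfrac x\varepsilon+z\big)w(x)\Big)dz .$$

The integrand has modulus at most $[F]\big(|\delta_{\varepsilon z}w(x)|+\varepsilon|z||w(x)|\big)$. Thus (6) gives $\|Sq\|_0\le C\varepsilon[F]\|w\|_1$. Insert these two bounds into (8). ∎

## 4. The cell problem and the homogenized operator

This section checks that the objects in the theorem are well defined and puts them in the form needed for Lemma 1. Fix $\lambda\in\mathbb C$, and set

$$T_\varepsilon=\mathcal H_\varepsilon-\lambda G_\varepsilon,\qquad T_0=\mathcal H_0-\lambda G_0 .$$

Define matrices $\pi$, $\mathsf B$ and $\alpha(x,\xi)$ by their action on $p=(p_0,\dots,p_d)\in(\mathbb C^n)^{d+1}$:

$$\pi p=p_0,\qquad \mathsf Bp=\sum_{j\ge1}B_jp_j,\qquad \alpha p=\sum_{j\ge1}a_j\big(b_jp_j+(\partial_jb_j)p_0\big).$$

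Then $\pi Ju=u$, $\mathsf BJu=B(\partial)u$ and $\alpha_\varepsilon Ju=\sum_ja_{j,\varepsilon}\partial_j(b_ju)$. Hence

$$T_\varepsilon=J^*M_\varepsilon J,\qquad M:=\mathsf B^*A\mathsf B+\pi^*\alpha+\alpha^*\pi+\pi^*(V-\lambda G)\pi\in\mathrm{Lip}(C^\beta),$$

$$\mathcal L_\varepsilon=N_\varepsilon J,\qquad N:=\Lambda_1\mathsf B+\Lambda_0\pi .$$

Also $\pi D=0$, $D^*\pi^*=0$ and $\mathsf BD=B(\partial_\xi)$. The cell problems (1) read

$$D^*(\mathsf B^*AX_0+\alpha^*)=0,\qquad D^*\big(\mathsf B^*A(I+X_1)\big)=0 .\tag{9}$$

**Lemma 2.** *The cell problems have unique mean-zero solutions, and these belong to $\mathrm{Lip}(C^{1+\beta})$. The matrix $A_2$ is Hermitian and $A_2\ge c_1$. The flux $Q:=M(I+DN)\in\mathrm{Lip}(C^\beta)$ satisfies*

$$D^*Q=0,\qquad T_0=J^*\langle Q\rangle J .\tag{10}$$

*Proof. Solvability and regularity.* Put $K=\mathsf B^*A\mathsf B$. Each column of each equation in (9) has the form $D^*KD\phi=D^*g$ with $g\in\mathrm{Lip}(C^\beta)$.

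Fix $x$. By Parseval's identity and the rank condition, the form of $D^*KD$ is coercive on mean-zero periodic $H^1$ functions. The Lax–Milgram lemma gives a unique mean-zero solution, with $\|\phi\|_{H^1(\square)}\le C\|g\|_{L^2(\square)}$. The Schauder estimate, with $c_{ij}=B_i^*AB_j$ and $U\supset\overline\square$, then gives

$$\|\phi(x,\cdot)\|_{C^{1+\beta}}\le C\|g(x,\cdot)\|_{C^\beta}$$

uniformly in $x$. The difference $\phi(x,\cdot)-\phi(y,\cdot)$ solves the equation at $x$ with $g(x,\cdot)$ replaced by

$$g(x,\cdot)-g(y,\cdot)-\big(K(x,\cdot)-K(y,\cdot)\big)D\phi(y,\cdot).$$

This has $C^\beta$ norm at most $C|x-y|$, so the same estimate gives $\phi\in\mathrm{Lip}(C^{1+\beta})$.

*Positivity.* Testing the second equation in (9) with $\Lambda_1$ gives $\langle X_1^*A(I+X_1)\rangle=0$. Since $\langle X_1\rangle=0$,

$$A_2=\langle(I+X_1)^*A(I+X_1)\rangle\ge c_1\big(I+\langle X_1^*X_1\rangle\big)\ge c_1 .$$

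*The flux.* Since $\pi DN=0$ and $\mathsf BDN=X_1\mathsf B+X_0\pi$,

$$Q=\mathsf B^*A(I+X_1)\mathsf B+(\mathsf B^*AX_0+\alpha^*)\pi+\pi^*\big(\alpha+\alpha DN+(V-\lambda G)\pi\big).\tag{11}$$

By (9) and $D^*\pi^*=0$, each of the three terms is annihilated by $D^*$.

Now test the first equation in (9) with $N$ and take adjoints, and test the second with $\Lambda_0$. This gives, in turn, the two equalities

$$\langle\alpha DN\rangle=-\langle X_0^*A(X_1\mathsf B+X_0\pi)\rangle=\langle X_0^*A\rangle\mathsf B-\langle X_0^*AX_0\rangle\pi .$$

The mean of (11) is therefore

$$\begin{aligned}\langle Q\rangle={}&\mathsf B^*A_2\mathsf B+\mathsf B^*\langle AX_0\rangle\pi+\pi^*\langle X_0^*A\rangle\mathsf B\\&+\pi^*\langle\alpha\rangle+\langle\alpha\rangle^*\pi+\pi^*\langle V-X_0^*AX_0-\lambda G\rangle\pi .\end{aligned}$$

Comparing with (2) term by term gives $J^*\langle Q\rangle J=T_0$. ∎

In particular, $\mathcal H_0$ is symmetric, as is $\mathcal H_\varepsilon$. So $T_\varepsilon^*$ and $T_0^*$, as maps $H^1\to H^{-1}$, are obtained by replacing $\lambda$ with $\bar\lambda$.

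The next lemma is standard elliptic theory. We include the proof for completeness.

**Lemma 3.**

(a) *For $T=T_\varepsilon$ or $T=T_0$, and $v\in H^1$,*

$$\|v\|_1^2\le C\operatorname{Re}(Tv,v)+C'\|v\|_0^2,\tag{12}$$

*with constants independent of $\varepsilon$. Consequently,*

$$\|v\|_1\le C\big(\|Tv\|_{-1}+\|v\|_0\big).\tag{13}$$

(b) *The operators $\mathcal H_\varepsilon$ and $\mathcal H_0$ are self-adjoint and bounded below in $L^2$. The domain of $\mathcal H_0$ is $H^2$. Under (5), so is the domain of $\mathcal H_\varepsilon$.*

(c) *Every $\lambda\notin[\mu_0,\infty)$ is regular.*

*Proof.* (a) The principal part of $(Tv,v)$ is at least $c_1\|B(\partial)v\|_0^2$, which is at least $c\|\nabla v\|_0^2$ by Plancherel's theorem. The other terms are bounded by $C\|v\|_1\|v\|_0$. Young's inequality gives (12), and then (13).

(b) Let $\mathcal H$ be either operator. By (12) with $\lambda=0$ and the Lax–Milgram lemma, the symmetric operator $\mathcal H+\kappa$ is positive and maps its domain onto $L^2$ for large $\kappa$. Hence it is self-adjoint.

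For the domains we use Nirenberg's difference quotients. Suppose that $T=J^*KJ$ satisfies (13), where $K(x)$ is any bounded Lipschitz matrix. Then $T:H^2\to L^2$ is bounded. Conversely, let $u\in H^1$ and $Tu\in L^2$. We have

$$T\delta_hu=\delta_hTu-J^*\big((\delta_hK)\,(Ju)(\cdot+h)\big).$$

By (6) and (13), $\|\delta_hu\|_1\le C_K|h|(\|Tu\|_0+\|u\|_1)$ for all $h$. Thus $u\in H^2$.

This applies to $T_0$, and so to $\mathcal H_0$, by (10). Under (5) it also applies to $\mathcal H_\varepsilon-V_\varepsilon$ for each fixed $\varepsilon$, and the bounded term $V_\varepsilon$ does not affect the domain.

(c) By the definition of $\mu_0$ and the density of $H^2$ in $H^1$,

$$(\mathcal H_0v,v)\ge\mathfrak h_0\|v\|_0^2\ge\mu_0(G_0v,v),\qquad v\in H^1 .$$

Therefore $|(T_0v,v)|\ge\mathfrak g_1\operatorname{dist}(\lambda,[\mu_0,\infty))\,\|v\|_0^2$. Together with (12), this gives $|(T_0v,v)|\ge c\|v\|_1^2$. By the Lax–Milgram lemma, $T_0:H^1\to H^{-1}$ is bijective. By the proof of (b), it restricts to a bounded bijection $H^2\to L^2$, which is an isomorphism. ∎

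## 5. Proof of the theorem

The first assertion is Lemma 3(c). Let $\lambda$ be regular. Then $\bar\lambda$ is regular too, since it is either equal to $\lambda$ or nonreal.

**Step 1: the residual.** For $u\in H^2$, put $\hat u=u+\varepsilon\mathcal L_\varepsilon u=u+\varepsilon N_\varepsilon Ju$. By (7) with $\Phi=N$ and $w=Ju$,

$$J\hat u=(I+DN)_\varepsilon Ju+\varepsilon\rho,\qquad\|\rho\|_0\le C\|u\|_2 .\tag{14}$$

Since $N$ and $DN$ are bounded,

$$\|\hat u\|_1\le C\|u\|_2,\qquad\|\hat u-u\|_0\le C\varepsilon\|u\|_1 .\tag{15}$$

Apply $J^*M_\varepsilon$ to (14) and subtract $T_0u=J^*\langle Q\rangle Ju$. This gives

$$T_\varepsilon\hat u-T_0u=J^*\big((Q-\langle Q\rangle)_\varepsilon Ju\big)+\varepsilon J^*(M_\varepsilon\rho).\tag{16}$$

By Lemma 2, the matrix $F=Q-\langle Q\rangle$ satisfies the hypotheses of Lemma 1. Therefore

$$\|T_\varepsilon\hat u-T_0u\|_{-1}\le C\varepsilon\|u\|_2 .\tag{17}$$

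The matrix $N$ does not depend on $\lambda$, so (17) also holds for $T_\varepsilon^*$ and $T_0^*$, with the same $\hat u$.

**Step 2: invertibility.** Given $v\in H^1$, solve $T_0^*u=v$ with $\|u\|_2\le C\|v\|_0$. By (15) and (17),

$$\|v\|_0^2=(T_\varepsilon v,\hat u)+(v,\,T_0^*u-T_\varepsilon^*\hat u)\le C\big(\|T_\varepsilon v\|_{-1}+\varepsilon\|v\|_1\big)\|v\|_0 .$$

Insert the resulting bound for $\|v\|_0$ into (13). For small $\varepsilon$ the term $C\varepsilon\|v\|_1$ is absorbed by the left side, leaving

$$\|v\|_1\le C\|T_\varepsilon v\|_{-1}.\tag{18}$$

So $T_\varepsilon:H^1\to H^{-1}$ is injective and has closed range. Exchanging $\lambda$ and $\bar\lambda$ shows that $T_\varepsilon^*$ is injective, so the range is all of $H^{-1}$. The restriction of $T_\varepsilon^{-1}$ to $L^2$ is the inverse of $\mathcal H_\varepsilon-\lambda G_\varepsilon$ as an operator in $L^2$.

**Step 3: the estimates.** Given $f\in L^2$, take $u=T_0^{-1}f$. By (18) and (17),

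$$\|T_\varepsilon^{-1}f-\hat u\|_1\le C\|T_0u-T_\varepsilon\hat u\|_{-1}\le C\varepsilon\|u\|_2\le C\varepsilon\|f\|_0 .$$

This is (4). Combining it with the second bound in (15) gives (3). ∎
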